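\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\newtheorem{theor}{\hspace{1cm}{\sc Theorem}}[section]
\newtheorem{sledst}[theor]{\hspace{1cm}{\sc Corollary}}
\newtheorem{lemma}[theor]{\hspace{1cm}{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\hspace{1cm}{\sc Definition}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\CC{({\mathbb C}\setminus 0)}
\def\eps{\varepsilon}
\def\bG{\overline{\Gamma}}

\begin{document}

\begin{center}
{\Large \textbf{Elimination theory and Newton polytopes\\ in arbitrary codimension.}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

Let $X\subset\CC^n$ be the zero set of generic Laurent polynomials $f_1,\ldots,f_r$ with prescribed Newton polytopes, and let $\pi:\CC^n\to\CC^m$ be a projection. If $\pi(X)$ is a hypersurface, then its ideal has one generator, and Esterov and Khovanskii \cite{EK} found the Newton polytope of this generator. We drop the assumption that $\pi(X)$ is a hypersurface. For a projection of any codimension, as the Newton polytopes of the $f_i$ grow, we determine asymptotically which polytopes support an equation of $\pi(X)$, and how many linearly independent equations each of them supports.

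In this section, we define admissible bodies (Definition \ref{defadm}), which replace the mixed fiber polytope in higher codimension, and state the result (Theorem \ref{main}). Section \ref{ssub} studies the differential inequality that defines these bodies. Sections \ref{spatch} and \ref{sdeg} construct degenerations of $X$ that force the tropical limits of equations to satisfy this inequality (Theorem \ref{key}). The main theorem is proved in Section \ref{sproof}. In Section \ref{sexpl}, we make the answer explicit in codimension greater than $m/2$, and for dense polynomials in every codimension.

\noindent\textbf{Earlier work.} The following problems are the closest to ours.

\noindent\textsc{1) To find the Newton polytope of a projection of codimension one.} Let $\Delta_i$ be the Newton polytope of $f_i$. By \cite{EK}, the Newton polytope $A$ of the equation of the projection, taken with multiplicities, is determined up to a shift by the equalities
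$$m!\MV(A,B_1,\ldots,B_{m-1})=n!\MV(\Delta_1,\ldots,\Delta_r,B_1,\ldots,B_{m-1})\eqno(*)$$
for all convex bodies $B_j\subset\R^m$. Up to a dilatation, $A$ is the mixed fiber polytope of \cite{McM}; see also \cite{ST,SY}. The result was extended to engineered complete intersections in \cite{E,EMM}.

\noindent\textsc{2) To find the tropical fan of a projection.} This is done in every codimension by Sturmfels and Tevelev \cite{ST}. In codimension one, the fan determines the Newton polytope of the equation. In higher codimension, varieties with the same fan may have quite different equations: the fan of a finite set records only its cardinality.

\noindent\textsc{3) To produce equations by counting conditions.} An upper bound for the Hilbert function, such as Chardin's \cite{Ch}, gives an equation as soon as there are more monomials than conditions. Such bounds do not exclude smaller equations. We shall see that smaller equations may exist when the projection has self-intersections.

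\noindent\textbf{The setting.} Let $n=m+k$ with $k\geqslant 1$, write points of $\CC^n$ as $(y,w)\in\CC^m\times\CC^k$, and let $\pi(y,w)=y$. The character lattice is $\Z^n=\Z^m\oplus\Z^k$, and $p$ denotes its projection to $\Z^k$. Let
$$r=k+c,\qquad 1\leqslant c\leqslant m,\qquad d=m-c.$$
Fix $n$-dimensional integer polytopes $\Delta_1,\ldots,\Delta_r\subset\R^n$. Let $N=(N_1,\ldots,N_r)$ run over a sequence of tuples of positive integers such that
\begin{equation}\label{growth}
N_i\to\infty\quad\mbox{and}\quad N_i/\delta\to0\quad\mbox{for all }i,\qquad\mbox{where }\ \delta=(N_1\cdots N_r)^{1/c}.
\end{equation}
For example, one can take $N_1=\ldots=N_r\to\infty$. Let $X$ be the zero set of generic polynomials $f_i$ with the Newton polytopes $N_i\Delta_i$. Then $\pi(X)$ has dimension $d$ and codimension $c$.

A convex body is a non-empty compact convex set. For a convex body $P\subset\R^m$, let $H_N(P)$ be the dimension of the space of Laurent polynomials that vanish on $\pi(X)$ and have all their exponents in $\delta P$.

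\noindent\textbf{The corrected volume.} We normalize the mixed volume by $\MV(B,\ldots,B)=\vol B$. In the space $\R^m\times(\R^k)^j$, let $\Delta^{(l)}$ be the copy of the collection $\Delta_1,\ldots,\Delta_r$ in the product of $\R^m$ and the $l$-th factor $\R^k$.

\begin{defin}
For a convex body $Q\subset\R^m$ and $0\leqslant j\leqslant m/c$, put
$$V_j(Q)=(m+jk)!\MV(\Delta^{(1)},\ldots,\Delta^{(j)},\underbrace{Q,\ldots,Q}_{m-jc}).$$
The \textit{corrected volume} of $Q$ is
$$\chi(Q)=\sum_{0\leqslant j\leqslant m/c}\frac{(-1)^jV_j(Q)}{j!\,(m-jc)!}.$$
\end{defin}
The term $j=0$ is $\vol Q$. Informally, the term $j=1$ counts the conditions imposed by $X$, and the further terms account for the $j$-fold points of the projection.

\noindent\textbf{Admissible bodies.} We need a pointwise version of mixed volumes. For a real vector space $V$, let $\mathcal A(V)=\bigoplus_j\bigwedge^jV\otimes\bigwedge^jV$ with the commutative product $(a\otimes b)(a'\otimes b')=(a\wedge a')\otimes(b\wedge b')$. This is the algebra of constant superforms of type $(j,j)$, see \cite{L}. Put $[u]=u\otimes u$ and $[u_1,\ldots,u_j]=[u_1]\cdots[u_j]$.

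For $\alpha\in\mathcal A(\R^\ell)$, let $\langle\alpha\rangle$ be its coefficient of top degree. A symmetric matrix $\omega$ is an element of degree one, and $\langle e^\omega\rangle=\det\omega$. Define $\pi_*:\mathcal A(\R^n)\to\mathcal A(\R^m)$ by the following analogue of $(*)$:
$$\langle\pi_*\alpha\cdot\beta\rangle=\langle\alpha\beta\rangle\quad\mbox{for all }\beta\in\mathcal A(\R^m)\subset\mathcal A(\R^n).$$

A \textit{potential} of a convex body $Q\subset\R^\ell$ is a smooth convex function on $\R^\ell$ whose gradients form a dense subset of $Q$. We use the potential $\theta_i(x)=\log\sum_{a\in\Delta_i\cap\Z^n}e^{a\cdot x}$ of $\Delta_i$, and put
$$T(x)=\int_{\R^k}\pi_*(D^2\theta_1\cdots D^2\theta_r)(x,z)\,dz,\qquad x\in\R^m.$$
This is an element of degree $c$ in $\mathcal A(\R^m)$. The integral converges by Lemma \ref{lT}.

\begin{defin}\label{defadm}
A convex body $Q\subset\R^m$ is \textit{strictly admissible} if it has a potential $\varphi$ with positive definite Hessian such that
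$$\bigl\langle e^{D^2\varphi(x)-\kappa T(x)}\bigr\rangle>0\quad\mbox{for all }x\in\R^m\mbox{ and }\kappa\in[0,1].$$
A Hausdorff limit of strictly admissible bodies is called \textit{admissible}.
\end{defin}

\noindent\textbf{The Newton polytopes of equations of a projection.}

\begin{theor}\label{main}
Let $P\subset\R^m$ be a convex body.
\newline 1) We have
$$\lim_N\frac{H_N(P)}{\delta^m}=\max\{\chi(Q)\ |\ Q\subset P\mbox{ is admissible}\},$$
where the maximum over the empty set is $0$. If $P$ is admissible, then the limit equals $\chi(P)$.
\newline 2) If $P$ contains no admissible body, then, for all large $N$, no non-zero equation of $\pi(X)$ has its Newton polytope in $\delta P$. If the interior of $P$ contains an admissible body, then such an equation exists for all large $N$.
\newline 3) Let $f_i$ be arbitrary polynomials with exponents in $N_i\Delta_i$. Then at least $H_N(P)$ linearly independent polynomials with exponents in $\delta P$ vanish on the projections of all codimension $r$ components of $\{f_1=\ldots=f_r=0\}$.
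\end{theor}

For $c=1$ and large $N$, the results of \cite{EK} show that the equations of $\pi(X)$ are the multiples of one polynomial with the Newton polytope $\delta A$. By Part 2, the minimal admissible bodies are then the shifts of $A$. In this sense, minimal admissible bodies extend the mixed fiber polytope to all codimensions.

\begin{sledst}\label{chigh}
If $c>m/2$, then the limit of $H_N(P)/\delta^m$ is the positive part of
$$\max_{Q\subset P}\Bigl(\vol Q-\frac{n!}{d!}\MV(\Delta_1,\ldots,\Delta_r,Q,\ldots,Q)\Bigr),$$
where $Q$ runs over all convex bodies. If the expression in parentheses is non-positive for all $Q$ in a neighborhood of $P$, then $H_N(P)=0$ for large $N$.
\end{sledst}

For instance, if $c=m$, then the shape of $P$ does not matter, and equations appear when $\vol P$ passes the Kouchnirenko--Bernstein number $n!\MV(\Delta_1,\ldots,\Delta_n)$.

\begin{sledst}\label{cdense}
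Let $f_i$ be generic polynomials of degrees $N_i$, and let $s_{m,c}$ be the largest positive root of
$$\Pi(s)=\sum_{0\leqslant j\leqslant m/c}\frac{(-1)^js^{m-jc}}{j!\,(m-jc)!}.$$
The least degree of a non-zero polynomial vanishing on $\pi(X)$ is $(s_{m,c}+o(1))\delta$. For $s\geqslant s_{m,c}$, the equations of degree at most $s\delta$ form a space of dimension $(\Pi(s)+o(1))\delta^m$.
\end{sledst}

Here $s_{m,1}=1$ agrees with B\'ezout's theorem. For surfaces in $\C^4$ we get $s_{4,2}=\sqrt{6+2\sqrt6}$, whereas counting the conditions imposed by $X$ gives $\sqrt{12}$.

Unlike the result of \cite{EK} for $c=1$, Theorem \ref{main} is asymptotic, and it assumes that the polytopes $\Delta_i$ have full dimension. For $2\leqslant c\leqslant m/2$, we do not give a criterion of admissibility in terms of mixed volumes alone.

\noindent\textbf{Sources of the method.} The positivity condition in Definition \ref{defadm} is modeled on Shearer's condition in the local lemma \cite{Sh}, which also governs intersections of generic local subspaces of a tensor product \cite{SMLM,HLSZ}. Lemma \ref{lgamma} adapts Shearer's induction; related convex sets are studied by Fang and Ma \cite{FM}. Tropical degenerations were applied to maximal rank problems for curves in \cite{JP}. Our degeneration combines Viro's patchworking with the iterated lamination used in the theory of composite materials \cite{Mi}.

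\section{Subsolutions.}\label{ssub}

We show that the inequality of Definition \ref{defadm} is a convex condition on the Hessian. We then show that it can be enforced, one summand of $T$ at a time, by making a convex function bend along many parallel subspaces (Theorem \ref{homog}).

We use standard facts about a convex function $\psi$, see \cite{F,R}. It has a second order Taylor expansion almost everywhere, and the resulting matrix $D^2\psi$ is the density of the absolutely continuous part of its distributional Hessian. Its Monge--Amp\`ere measure $E\mapsto\vol\partial\psi(E)$ equals $\det D^2\psi\,dx$ for smooth $\psi$, and is weakly continuous under locally uniform convergence. The support function $Q(\cdot)$ of a body is the recession function of any of its potentials, so sums of potentials are potentials of Minkowski sums. Polarizing the equality $\int\det D^2\varphi=\vol Q$, we get
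\begin{equation}\label{mass}
\int_{\R^\ell}\langle D^2\varphi_1\cdots D^2\varphi_\ell\rangle=\ell!\MV(Q_1,\ldots,Q_\ell)
\end{equation}
for potentials $\varphi_i$ of bodies $Q_i$.

\noindent\textbf{The form $T$.} The elements $1$ and $[u_1,\ldots,u_j]$ are called \textit{simple}. A finite, possibly empty, sum of simple elements of positive degree is called \textit{positive}. A simple element $\sigma$ of positive degree satisfies $\sigma^2=0$. By definition of $\pi_*$, we have $\pi_*[v_1,\ldots,v_r]=0$ unless the vectors $p(v_i)$ span $\R^k$, and
\begin{equation}\label{push}
\pi_*[u_1,\ldots,u_c,u'_1,\ldots,u'_k]=\det\bigl(p(u'_1),\ldots,p(u'_k)\bigr)^2\,[u_1,\ldots,u_c]
\end{equation}
for $u_1,\ldots,u_c\in\R^m$.

\begin{lemma}\label{lT}
1) $T(x)$ is a finite sum $\sum_l\rho_l(x)\sigma_l$, where $\sigma_l$ are constant simple elements and the functions $\log\rho_l$ are Lipschitz.
\newline 2) If $\varphi$ is a potential of $Q$, then $\chi(Q)=\int_{\R^m}\langle e^{D^2\varphi-T}\rangle$.
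\end{lemma}

\textsc{Proof.} We have $D^2\theta_i=\frac12\sum_{a,b}q_aq_b[a-b]$, where $q_a=e^{a\cdot x-\theta_i(x)}$. The functions $\log q_a$ are Lipschitz, and $q_aq_b\leqslant e^{-|(a-b)\cdot x|}$. In the product of the Hessians, a term survives $\pi_*$ only if its vectors $p(a-b)$ span $\R^k$. Its coefficient then decays exponentially along $\R^k$. This gives Part 1. Fubini's theorem and (\ref{mass}) in $\R^m\times(\R^k)^j$ give $\int\langle T^j(D^2\varphi)^{m-jc}\rangle=V_j(Q)$, and Part 2 follows. $\Box$

\noindent\textbf{Convex sets of matrices.} For a positive element $S\in\mathcal A(\R^\ell)$, put $G_\tau(\omega)=\langle e^{\omega-S}\tau\rangle$ and $G=G_1$. Let $\Gamma(S)$ be the set of symmetric matrices $\omega$ such that $G_\tau(\omega)>0$ for every non-zero simple $\tau$, and let $\bG(S)$ be its closure.

\begin{lemma}\label{lgamma}
1) $\Gamma(S)$ is an open convex set of positive definite matrices, and $G$ vanishes on its boundary.
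\newline 2) For a simple $\sigma$ of positive degree, $\Gamma(S+\sigma)=\{\omega\in\Gamma(S)\,|\,G(\omega)>G_\sigma(\omega)\}$.
\newline 3) $\bG(S)$ is given by the inequalities $G_\tau\geqslant0$. Adding a positive definite matrix maps $\bG(S)$ into $\Gamma(S)$.
\newline 4) A linear map $\R^\ell\to\R^{\ell'}$ sends $\bG(S)$ into $\bG(S')$, where $S'$ is the image of $S$.
\end{lemma}

\textsc{Proof.} For $B\geqslant0$, we have $G_\tau(\omega+B)=\sum_j\langle e^{\omega-S}\tau B^j\rangle/j!$. Each $\tau B^j$ is a sum of simple elements, and the term of top degree is positive if $B>0$. This gives Part 3. By compactness of Grassmannians, $\Gamma(S)$ is open and contains a multiple $CI$ of the identity matrix, hence all $\omega\geqslant CI$. Every ray $\omega+sI$, $s\geqslant0$, with $\omega\in\Gamma(S)$ stays in $\Gamma(S)$ and enters this convex subset. So $\Gamma(S)$ is connected.

Up to a positive factor, $G_\tau$ is the function $G$ for the images of $\omega$ and $S$ in the quotient by the span of $\tau$. Under a non-surjective map, the top degree component of every image is zero. This gives Part 4.

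We prove Parts 1 and 2 by induction on the number of summands, in all dimensions at once. The set $\Gamma(0)$ is the positive definite cone. Assume Part 1 for $S$ and for its images in quotient spaces. Let $\omega\in\Gamma(S)$ and $\tau[u]\ne0$. Since $G_\tau(\omega-s[u])=G_\tau(\omega)-sG_{\tau[u]}(\omega)$, Part 1 in the quotient by the span of $\tau$ gives
$$\frac{G_\tau(\omega)}{G_{\tau[u]}(\omega)}=\sup\{s\ |\ G_{\tau\tau'}(\omega-s[u])>0\mbox{ for all simple }\tau'\mbox{ with }\tau\tau'\ne0\}.$$
The inequalities on the right define a convex set, so this ratio is concave in $\omega$. It does not decrease when $\tau$ is replaced by a simple multiple $\tau\tau''$ with $\tau\tau''[u]\neq0$.

For $\sigma=[u_1,\ldots,u_j]\neq0$, the function $G/G_\sigma$ is a telescoping product of such ratios. Hence it is log-concave on $\Gamma(S)$, and $G/G_\sigma\leqslant G_\tau/G_{\tau\sigma}$ whenever $\tau\sigma\ne0$. As $e^{-\sigma}=1-\sigma$, the set $U=\{\omega\in\Gamma(S)\,|\,G>G_\sigma\}$ is therefore a non-empty open convex subset of $\Gamma(S+\sigma)$. The function $G-G_\sigma$ vanishes on $\partial U$: at points of $\partial U\cap\partial\Gamma(S)$, we have $0\leqslant G_\sigma\leqslant G=0$. Thus $U$ is also closed in the connected set $\Gamma(S+\sigma)$, and the two sets coincide. $\Box$

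The condition of Definition \ref{defadm} is equivalent to $D^2\varphi(x)\in\Gamma(T(x))$ for all $x$. One implication follows from Part 2. For the other, note that $\langle e^{s\omega-T}\rangle=s^m\langle e^{\omega-s^{-c}T}\rangle$. So the ray $sD^2\varphi(x)$, $s\geqslant1$, which lies in $\Gamma(T(x))$ for large $s$, never meets its boundary.

\begin{defin}
Let $S(x)$ be a Borel family of positive elements on an open subset of $\R^\ell$. A convex function $\psi$ on this set is an \textit{$S$-subsolution} if $D^2\psi(x)\in\bG(S(x))$ almost everywhere.
\end{defin}

\begin{lemma}\label{lsub}
1) If $S_s$-subsolutions $\psi_s$ converge locally uniformly to $\psi$, and $S_s\to S$ almost everywhere, then $\psi$ is an $S$-subsolution.
\newline 2) For constant $S$, a mollification of an $S$-subsolution is an $S$-subsolution.
\newline 3) Let $S$ be continuous, let $\psi$ be an $S$-subsolution, and let $\varphi$ be smooth. If $D^2\varphi(x_0)\notin\bG(S(x_0))$, then $x_0$ is not a local maximum of $\psi-\varphi$.
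\end{lemma}

\textsc{Proof.} For $B>0$, let $g_B(S)\geqslant0$ be the minimum of $\tr B\omega$ over $\bG(S)$. By Lemma \ref{lgamma}.3, it is lower semicontinuous in $S$. The closed convex set $\bG(S)$ consists of positive semidefinite matrices and is stable under adding such matrices. So it is cut out by the inequalities $\tr B\omega\geqslant g_B(S)$, and rational $B$ suffice. Thus $\psi$ is a subsolution iff its distributional Hessian satisfies $\tr(BD^2\psi)\geqslant g_B(S(x))\,dx$ for all $B>0$.

Now Part 1 follows from Fatou's lemma, and Part 2 is clear. In Part 3, some $B$ gives $\tr(BD^2(\psi-\varphi))\geqslant\eps>0$ near $x_0$, and the mean value inequality excludes a maximum. $\Box$

\noindent\textbf{Kinks.} For independent vectors $u_1,\ldots,u_j\in\R^\ell$, write $u(x)=(u_1\cdot x,\ldots,u_j\cdot x)$.

\begin{defin}
A convex function $\psi$ has a \textit{kink of size $b$ along $u$} at $x$ if $\partial\psi(x)$ contains a shift of a convex body that lies in the span of $u_1,\ldots,u_j$ and has volume at least $b$ in this basis. For a finitely supported measure $\nu$ on $\R^j$, the function \textit{has kinks $\nu$} on a set $U$ if it has a kink of size $\nu(\{u(x)\})$ at every $x\in U$.
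\end{defin}
Kinks persist under locally uniform limits, by Blaschke's selection theorem.

\begin{theor}\label{homog}
Let $S$ be constant, and let $\psi_s$ be $S$-subsolutions with kinks $\nu_s$ along $u$ on a neighborhood of $x_0$. Suppose that $\psi_s\to\psi$ locally uniformly. Suppose that, near $u(x_0)$, the measures $\nu_s$ converge weakly to a measure with a continuous density, equal to $\rho$ at $u(x_0)$. If $\psi$ has a second order expansion at $x_0$, then
$$D^2\psi(x_0)\in\bG(S+\rho\sigma),\qquad\mbox{where }\sigma=[u_1,\ldots,u_j].$$
\end{theor}

\textsc{Proof.} Subtract an affine function, rescale by $\psi\mapsto\eps^{-2}\psi(x_0+\eps x)$, and pass to a diagonal sequence. The rescaling multiplies the sizes of kinks by $\eps^{-j}$. So we may assume that, on a large ball, $\psi$ is a quadratic form with a Hessian $\omega$, and $\nu_s$ tends to $\rho$ times the Lebesgue measure. By Lemma \ref{lsub}.1, $\omega\in\bG(S)$. Fix $\omega'=\omega+\eps I\in\Gamma(S)$.

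Choose linear coordinates $(x_1,x_2)$ with $x_1=u(x)$, and let $\omega_1$ be the $x_1x_1$-block of $\omega$. Fix a smooth compactly supported probability density $\eta(x_2)$, and write $\hat f(x_1)=\int f(x_1,x_2)\eta(x_2)\,dx_2$. (If $j=\ell$, put $\hat f=f$.)

Let $f$ be a mollification of $\psi_s$ of radius less than $1/s$. By convexity, the average of $D^2f$ against $\eta$ lies in $\bG(S)$. Its $x_1x_1$-block is $D^2\hat f$. Its other blocks tend to those of $\omega$ as $s\to\infty$, uniformly in $x_1$ and $f$. To see this, integrate by parts in $x_2$, and use the uniform convergence of the subgradients of $\psi_s$ to $\nabla\psi$. So, for large $s$, we have $\omega'-\omega_1+D^2\hat f\in\bG(S)$. In particular,
$$\Phi(D^2\hat f)\geqslant0,\qquad\mbox{where }\Phi(M)=G(\omega'-\omega_1+M).$$

The polynomial $\Phi$ on symmetric $j\times j$ matrices is a linear function of $e^M$. Its part of degree $j$ is $G_\sigma(\omega')\det M$, because $\omega_1\sigma=0$. We claim that
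$$\Phi(M)=\sum_l a_l\det(M+B_l)\quad\mbox{for some }a_l\in\R\mbox{ and }B_l\geqslant0.$$
Indeed, the span of the polynomials $\det(M+B)$ contains all derivatives of $\det$, and so contains $\langle e^M\tau\rangle$ for all simple $\tau$. These span all linear functions of $e^M$: the Hodge star preserves the span of simple elements, so the pairing $\langle\alpha\beta\rangle$ is non-degenerate on this span. Comparing top degrees, we get $\sum a_l=G_\sigma(\omega')$.

For a convex function $v(x_1)$, let $\Phi[v]$ be the linear combination, with the coefficients $a_l$, of the Monge--Amp\`ere measures of $v+\frac12B_lx_1\cdot x_1$. It depends weakly continuously on $v$, so $\Phi[\hat\psi_s]\geqslant0$. The atom of this measure at $x_1$ is $G_\sigma(\omega')\vol\partial\hat\psi_s(x_1)$. The body $\partial\hat\psi_s(x_1)$ is the Minkowski average of the partial subdifferentials of $\psi_s$ over the fiber of $x_1$. By the Brunn--Minkowski inequality, its volume is at least $\nu_s(\{x_1\})$. Therefore
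$$\Phi[\hat\psi_s]\geqslant G_\sigma(\omega')\,\nu_s.$$
In the limit, $G(\omega')\geqslant\rho G_\sigma(\omega')$. By Parts 2 and 3 of Lemma \ref{lgamma}, $\omega'\in\bG(S+\rho\sigma)$. Now let $\eps\to0$. $\Box$

\section{Patches.}\label{spatch}

We approximate $T$ by a sum of terms, each of which comes from a separate region of $\R^n$. In the next section, the equations of $X$ are degenerated in these regions independently of each other.

A tuple $v_1,\ldots,v_r\in\Z^n$ is called \textit{good} if it is linearly independent, every $k$ of the vectors $p(v_i)$ are linearly independent, and all the $p(v_i)$ together generate $\Z^k$. The lattice generated by a good tuple has a basis $u_1,\ldots,u_c,u'_1,\ldots,u'_k$ such that $u_l\in\Z^m$ and the vectors $p(u'_l)$ form a basis of $\Z^k$. By (\ref{push}),
$$\pi_*[v_1,\ldots,v_r]=[u_1,\ldots,u_c].$$
Write $u_l=\sum_im_{li}v_i$, and let $m_i\in\Z^c$ be the columns of the matrix $(m_{li})$. Every $c$ of these columns are independent, since a non-trivial relation between the $p(v_i)$ involves more than $k$ of them.

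\begin{defin}
A \textit{patch} $\alpha$ consists of a bounded open convex set $U_\alpha\subset\R^n$, a good tuple $v_{i\alpha}$, numbers $a_{i\alpha}>0$, and functions
$$\theta_{i\alpha}(x)=(\mbox{an affine function})+g_{i\alpha}(v_{i\alpha}\cdot x),\qquad i=1,\ldots,r.$$
Here $g''_{i\alpha}$ equals $a_{i\alpha}$ times the indicator of a bounded interval containing $v_{i\alpha}\cdot U_\alpha$, and all gradients of $\theta_{i\alpha}$ lie in the interior of $\Delta_i$. A finite set of patches is a \textit{patch system} if
\begin{equation}\label{dom}
\theta_{i\alpha}>\theta_{i\beta}\ \mbox{ on the closure of }U_\alpha\mbox{ for all }i\mbox{ and }\beta\ne\alpha.
\end{equation}
The \textit{form} of a patch system is the function
$$x\mapsto\sum_\alpha a_{1\alpha}\cdots a_{r\alpha}\,\vol\{z\in\R^k\,|\,(x,z)\in U_\alpha\}\ \pi_*[v_{1\alpha},\ldots,v_{r\alpha}].$$
\end{defin}

\begin{theor}\label{patch}
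Given finitely many vector subspaces of $\R^m$, there is a sequence of patch systems whose forms converge to $T$ almost everywhere on each of these subspaces.
\end{theor}

The proof needs a supply of good tuples.

\begin{lemma}\label{lgood}
In any non-empty open cones $C_{ij}\subset\R^n$, $i\leqslant r$, $j\leqslant n$, one can choose integer vectors $v_{ij}$ so that all tuples $v_{1j_1},\ldots,v_{rj_r}$ are good.
\end{lemma}

\textsc{Proof.} In the affine space of all collections $(v_{ij})$, let $Z$ be the locus where the projection $p$ of some tuple has rank less than $k$. Over $\C$, its codimension is $r-k+1\geqslant2$. Let $v^0$ be an integer collection such that $p(v^0_{ij})$ is the $i$-th basis vector for $i\leqslant k$. It avoids $Z$ modulo every prime.

For a generic integer collection $v^1\in\prod C_{ij}$, the complex line $v^0+sv^1$ misses $Z$. By the Nullstellensatz, this line also misses $Z$ modulo all primes that do not divide some integer $D\neq0$. Take $s$ to be a large positive multiple of $D$. Then $v^0+sv^1$ avoids $Z$ modulo every prime. Like $v^1$, it lies in the given cones and satisfies the independence conditions. $\Box$

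\textsc{Proof of Theorem \ref{patch}.} Put $\Omega=\pi_*(D^2\theta_1\cdots D^2\theta_r)$. Fix a bounded open set $O\subset\R^n$. It suffices to approximate the function $x\mapsto\int_{(x,z)\in O}\Omega\,dz$ in the $L^1$ norm on each of the given subspaces $L$. Indeed, we can then let $O$ exhaust $\R^n$ and pass to a subsequence. Measure subsets of $\R^n$ by the sum of the Lebesgue measures on the spaces $L\times\R^k$. Fix a small $\eps>0$.

1) \textit{Balls.} Let $B\subset O$ be a closed ball with a center $x_0$ and a radius $\rho$, and let $B'$ be the concentric ball of radius $(1-\eps)\rho$. Let $q_i$ be the second order Taylor polynomial of $\theta_i$ at $x_0$ plus
$$\eps_0\bigl((1-\eps)\rho^2-|x-x_0|^2\bigr).$$
If we first take $\eps_0>0$ small and then take $\rho$ small, we get the following properties:

-- $D^2q_i>0$, and $\nabla q_i(B)$ lies in the interior of $\Delta_i$;

-- $q_i>\theta_i$ on $B'$, and $q_i<\theta_i$ on $\partial B$;

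-- $|\pi_*(D^2q_1\cdots D^2q_r)-\Omega|<\eps$ on $B$;

-- $B$ meets only those spaces $L\times\R^k$ that contain $x_0$.

\noindent By the Vitali covering theorem for Radon measures \cite[Theorem 2.8]{Ma}, finitely many disjoint balls of this kind cover $O$ up to measure $\eps$. The corresponding balls $B'$ cover it up to measure $O(\eps)$. By Lemma \ref{lgood}, after a small perturbation that preserves the listed properties, we have in each ball
$$q_i=(\mbox{affine})+\sum_{j=1}^na_{ij}\frac{(v_{ij}\cdot x)^2}{2}+a_0\sum_{v}\frac{(v\cdot x)^2}{2}.$$
Here all tuples $v_{1j_1},\ldots,v_{rj_r}$ are good, $v$ runs over all $nr$ vectors of the collection, $a_{ij}>0$, and $a_0>0$ is as small as we wish.

2) \textit{Cells.} Choose $\gamma_v>0$ so that the vectors $\gamma_vp(v)$ are linearly independent over $\Q$. For a small $s>0$, a \textit{pulse} of $v$ is a maximal interval of numbers $h$ such that the fractional part of $\gamma_vh/s$ lies in $(0,\eps)$.

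In the first sum for $q_i$, replace each function $h^2/2$ by the function that vanishes at $0$ together with its derivative, and whose second derivative is $1/\eps$ on the pulses of $v_{ij}$ and $0$ elsewhere. In the second sum, replace $h^2/2$ by its piecewise linear interpolation at the ends of the pulses of $v$. Denote the result by $\Theta_i$. As $s\to0$, it tends to $q_i$ uniformly on $B$, together with its subgradients.

The hyperplanes on which some $v\cdot x$ is an end of a pulse cut $\R^n$ into open cells of diameter $O(s)$. Select those cells $U_\alpha\subset B'$ on which, for every $i$, exactly one of the numbers $v_{ij}\cdot x$ lies in a pulse. For this $j$, put $v_{i\alpha}=v_{ij}$ and $a_{i\alpha}=a_{ij}/\eps$. To get $\theta_{i\alpha}$, restrict each one-variable summand of $\Theta_i$ to the interval between consecutive ends of pulses that contains $v\cdot U_\alpha$, and extend it from this interval by its one-sided tangents.

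Then $\theta_{i\alpha}=\Theta_i$ on $U_\alpha$. On every other cell, $\theta_{i\alpha}<\Theta_i$ because of the piecewise linear summands. For small $s$, every supporting affine function of $\theta_{i\alpha}$ is close on $B$ to the tangent plane of $q_i$ at a point of $U_\alpha$. So it exceeds $\theta_i$ on $U_\alpha$ and is less than $\theta_i$ on $\partial B$. By convexity of $\theta_i$, it is less than $\theta_i$ outside $B$. Thus $\theta_{i\alpha}>\theta_i>\theta_{i\beta}$ on $U_\alpha$ if $\beta$ comes from another ball. Shrinking the cells slightly, we obtain a patch system.

3) \textit{The form.} By Weyl's criterion, on every fiber $\{x\}\times\R^k$, the points $(\gamma_vv\cdot(x,z)/s)_v$ become equidistributed modulo $\Z^{nr}$ as $s\to0$. So the cells that give a fixed tuple fill a fraction $\eps^r(1-\eps)^{nr-r}$ of the fiber $B'_x$ of $B'$. Hence the contribution of $B$ to the form converges boundedly to
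$$(1-\eps)^{nr-r}\,\vol(B'_x)\ \pi_*\prod_i\sum_ja_{ij}[v_{ij}].$$
The sum of these expressions over all balls differs from the required function by $O(\eps)$ in the $L^1$ norm. $\Box$

\section{Tropical limits of equations.}\label{sdeg}

In this section, we show that equations of $\pi(X)$ produce subsolutions. We do this on the torus $\CC^m$, which will exclude small equations, and on an auxiliary variety, which will serve to construct equations.

Let $K$ be the complete algebraically closed field of series $\sum_bc_bt^b$ with complex coefficients and reverse well-ordered sets of real exponents, and let $\deg$ denote the largest exponent. For a series $F=\sum_aF_a\zeta^a$ over $K$, put $\trop F(x)=\max_a(\deg F_a+a\cdot x)$. The initial form $\ini_xF$ is the complex Laurent polynomial formed by the leading coefficients of the terms that attain this maximum. Its Newton polytope is $\partial\trop F(x)$. If $F$ vanishes at a point of degree $x$, then $\ini_xF$ vanishes at the leading coefficients of this point.

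\noindent\textbf{Two specialization lemmas.} A solution of a system of $r$ equations on a smooth variety is called \textit{proper} if the set of solutions has codimension $r$ at this point.

\begin{lemma}\label{lspec}
Consider a system of $r$ equations on a smooth variety $Y$ that depends polynomially on parameters, and a finite-dimensional space $E$ of regular functions on $Y$. For any values of the parameters in $\C$ or $K$, the proper solutions impose at most as many independent conditions on $E$ as the solutions of the generic system do.
\end{lemma}

\textsc{Proof.} Take $l$ proper solutions that impose independent conditions. The variety of parameters together with $l$-tuples of solutions is given by $lr$ equations, and its fiber has codimension $lr$ in $Y^l$ at our tuple. So a component through this tuple dominates the parameter space. Independence of the conditions is an open property on this component. $\Box$

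\begin{lemma}\label{lgrid}
Let $(m_{li})$ be the matrix of a good tuple. For every $N$, let $\Xi_1,\ldots,\Xi_r\subset\C$ be disjoint finite sets whose union is algebraically independent over $\Q$, and suppose that $|\Xi_i|/N_i\to b_i>0$. Let $F_N\neq0$ be a Laurent polynomial in $c$ variables that vanishes at all the points
$$\Bigl(\prod_i\xi_i^{m_{1i}},\ldots,\prod_i\xi_i^{m_{ci}}\Bigr),\qquad\xi_i\in\Xi_i.$$
If the Newton polytopes of $F_N$, divided by $\delta$, converge to a body $D$, then $\vol D\geqslant b_1\cdots b_r$.
\end{lemma}

\textsc{Proof.} By (\ref{growth}), there are integers $M=o(\delta)$ with $N_i=o(M)$ and $\delta^c=o(M^cN_i)$ for all $i$. Assign to every $\xi$ an independent uniformly distributed height $h(\xi)\in\{1,\ldots,M\}$, and define the degree of a tuple $(\xi_i)$ as $\sum_ih(\xi_i)m_i\in\Z^c$.

Two tuples that differ exactly at the set $I$ of positions have the same degree with probability at most $M^{-\min(|I|,c)}$. For every non-empty proper subset $I$, we have $M^{-\min(|I|,c)}\prod_{i\in I}N_i\to0$. So we can choose the heights, and discard $o(\delta^c)$ tuples, in such a way that distinct remaining tuples of the same degree have no common entries. Let $n_x$ be the number of remaining tuples of degree $x$.

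The existence of a non-zero polynomial with a given support that vanishes at our points is expressed by vanishing of minors. By algebraic independence, these minors vanish identically in the $\xi$'s. Hence such a polynomial $F$ exists over $K$ when each $\xi$ is replaced by $\xi t^{h(\xi)}$. The form $\ini_xF$ vanishes at $n_x$ points with algebraically independent coordinates, so its support $A_x$ has at least $n_x$ elements.

The sets $A_x+x$ are disjoint, since $(a-a')\cdot(x-x')\geqslant0$ for $a\in A_x$ and $a'\in A_{x'}$. For $n_x>0$, they lie within the distance $O(M)=o(\delta)$ of the Newton polytope of $F_N$. This neighborhood has at most $(\vol D+o(1))\delta^c$ lattice points, while $\sum n_x=(b_1\cdots b_r+o(1))\delta^c$. $\Box$

\noindent\textbf{Two test varieties.} In each of the following cases, we define a variety $W$ of dimension $\ell$ with a map to $\CC^m$, a space $E$ of functions on $W$, and a complex $\Sigma$ with a map $\lambda:\Sigma\to\R^m$.

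\textsc{Case I.} Here $W=\CC^m$ with the coordinates $\zeta=y$, and $E$ is spanned by the monomials with exponents in $\delta P$. The complex $\Sigma=\R^m$ consists of one \textit{chamber}, and $\lambda$ is the identity.

\textsc{Case II.} Here $d\geqslant1$, and $P$ is a rational polytope. The variety $W\subset\CC^n$ is given by $r$ polynomials with the Newton polytopes $\Delta_i$ and algebraically independent coefficients, so $\ell=d$. Choose a smooth projective toric variety $\mathcal X$ such that the support functions of $P$ and of all $\Delta_i$ are linear on the cones of its fan. For a primitive generator $\gamma$ of a ray, let $D_\gamma$ be the divisor along which the monomial with the exponent $a$ has a pole of order $a\cdot\gamma$. By Bertini's theorems, the closure $\overline W\subset\mathcal X$ is smooth, irreducible, and transversal to the orbits. Put
$$\mathcal L=\mathcal O\Bigl(\sum_\gamma\lfloor\delta P(\gamma)\rfloor D_\gamma\Bigr),\qquad E=H^0(\overline W,\mathcal L).$$

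A \textit{stratum} is a component $Z$ of the intersection of $\overline W$ with an orbit. The complex $\Sigma$ has one cone $C_Z$ for each stratum, namely a copy of the cone of the orbit, and these cones are glued according to the adjacency of the strata. It maps to $\R^n$, and $\lambda$ is the composition with the projection to $\R^m$. The \textit{chambers} are the $d$-dimensional cones, which correspond to one-point strata. Since the strata are affine, every cone is a face of a chamber.

At a one-point stratum, suitable monomials $\zeta_1,\ldots,\zeta_d$ are local coordinates on $\overline W$ whose product defines the boundary. Their degrees identify the chamber with the negative orthant of $\R^d$. Every $\zeta\in(K\setminus0)^d$ with negative degrees gives a $K$-point of $W$. Expanding a non-zero $F\in E\otimes K$ in $\zeta$, we get a convex function $\trop F$ on the closed chamber. If $F=\sum t^bF_b$ with $F_b\in E$, then $\trop F=\sup_b(b+\trop F_b)$. These functions agree on common faces of chambers, because $-\trop F_b(x)$ is the value at $F_b$ of the monomial valuation with the weights $x$, see \cite[Section 3]{JM}.

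In both cases, write $\lambda^*$ for the transpose of $\lambda$ on a chamber, and for the induced homomorphism $\mathcal A(\R^m)\to\mathcal A(\R^\ell)$. The monomial $y^a$ equals $\zeta^{\lambda^*a}$ times an invertible power series. We abbreviate $\lambda^*(T(\lambda x))$ to $\lambda^*T$.

\begin{lemma}\label{lmean}
In Case II, let $Z$ be a stratum of positive dimension. Let $C_Z+\R_+\gamma_l$ be the cones that correspond to the boundary divisors $Z_l$ of $\overline Z$. There are weights $b_l>0$ with the sum $1$ such that $\gamma=\sum b_l\gamma_l$ lies in the span of $C_Z$, and every function $\psi=\trop F$ satisfies
\begin{equation}\label{mean}
\sum_lb_l\psi(x+s\gamma_l)+\psi(x-s\gamma)-2\psi(x)\geqslant0
\end{equation}
whenever $s>0$, $x$ is in the relative interior of $C_Z$, and $x-s\gamma\in C_Z$.
\end{lemma}

\textsc{Proof.} Take $b_l$ proportional to the degree of $Z_l$ in a projective embedding. Principal divisors have degree zero, so $\sum b_l\ord_{Z_l}g\leqslant0$ for every non-zero regular function $g$ on $Z$. Applying this to the monomials orthogonal to $C_Z$ and to their inverses, we see that $\gamma$ lies in the span of $C_Z$.

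Inequality (\ref{mean}) is preserved by suprema, so assume that $F\in E$. By continuity, assume that the coordinates of $x$ in $C_Z$ are independent over $\Q$. Then the leading term of $F$ for the valuation $x$ is a monomial with an exponent $a\in\Z^n$, multiplied by a non-zero regular function $g$ on $Z$. Looking at this part of the expansion of $F$, we get
$$\psi(x)=a\cdot x,\qquad\psi(x-s\gamma)\geqslant a\cdot(x-s\gamma),$$
$$\psi(x+s\gamma_l)\geqslant a\cdot(x+s\gamma_l)-s\ord_{Z_l}g.$$
These relations add up to (\ref{mean}). $\Box$

In Case I, let $\mathcal C$ be the set of convex functions with $\psi(0)=0$ and all subgradients in $P$. In Case II, let $\mathcal C$ be the set of real functions on $\Sigma$ that are convex on each closed cone and satisfy $\psi(0)=0$, $\psi(x)\leqslant P(\lambda x)$, and (\ref{mean}). In both cases, $\mathcal C$ contains $\delta^{-1}(\trop F-\trop F(0))$ for every non-zero $F\in E\otimes K$.

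Every sequence in $\mathcal C$ has a subsequence that converges to an element of $\mathcal C$ locally uniformly on the relative interior of each cone. This is clear in Case I. In Case II, the upper bound and (\ref{mean}) give a uniform lower bound at one interior point of each cone, by induction on its dimension. Together with convexity and the upper bound, this gives locally uniform bounds. Also, elements of $\mathcal C$ are upper semicontinuous, being convex on polyhedral cones \cite[Theorem 10.2]{R}.

\noindent\textbf{From equations to subsolutions.} Fix integers $J\geqslant1$ and $0\leqslant J_i\leqslant J$, and put $\kappa=J_1\cdots J_r/J^r$. Let $X'\subset\CC^n$ be given by $r$ equations, the $i$-th of which is a product of $J_i$ generic polynomials with the Newton polytope $\lceil N_i/J\rceil\Delta_i$. Let $E'\subset E$ consist of the functions that vanish on the preimage of $\pi(X')$ in $W$. We identify a number $\mu$ with the top degree element of $\mathcal A(\R^\ell)$ whose coefficient is $\mu$.

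\begin{theor}\label{key}
Let $\mu\geqslant0$ be a continuous integrable function on the open chambers. If $\dim E'>\delta^\ell\int\mu$ for infinitely many $N$, then some $\psi\in\mathcal C$ is a $(\kappa\lambda^*T+\mu)$-subsolution on every open chamber.
\end{theor}

\textsc{Proof.} Fix a patch system. (If $\kappa=0$, ignore everything that concerns patches.) Replace each measure $g''_{i\alpha}$ by a finitely supported measure $\nu_{i\alpha}$ of the same mass on the same interval, keeping $g_{i\alpha}$ unchanged to the left of this interval. We require that the approximation is close enough to preserve (\ref{dom}). We also take the atoms generic, so that the map $h\mapsto\sum h_im_i$ is injective on the support of the measure $\nu_\alpha=\prod_i\nu_{i\alpha}$ on $\R^r$. Finally, let $\nu_0$ be a finitely supported measure of mass $\int\mu$ on the open chambers.

1) \textit{The limit in $N$.} We construct $\psi\in\mathcal C$ with the following properties.

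(a) It has kinks $\nu_0$ along the coordinate basis of each chamber.

(b$_\alpha$) Let $u=(u_1,\ldots,u_c)$ be the vectors attached to the good tuple of $\alpha$, and let $x$ lie in an open chamber on which $\lambda^*u_1,\ldots,\lambda^*u_c$ are independent. Suppose that $(\lambda x,z)\in U_\alpha$, and put $h_i=v_{i\alpha}\cdot(\lambda x,z)$. Then $\psi$ has a kink of size $\kappa\nu_\alpha(\{h\})$ along $\lambda^*u$ at $x$.

Specialize each factor of the $i$-th equation of $X'$ to a polynomial over $K$ of the form
$$\sum_\alpha t^{b_\alpha}(y,w)^{e_\alpha}\prod_h\prod_\xi\bigl((y,w)^{v_{i\alpha}}-\xi t^h\bigr).$$
Here $h$ runs over the atoms of $\nu_{i\alpha}$, and $\xi$ runs over $\lfloor N_i\nu_{i\alpha}(\{h\})/J\rfloor$ complex numbers. All these numbers, in all factors, are algebraically independent. Choose $e_\alpha\in\Z^n$ and $b_\alpha\in\R$ so that the tropicalization of the $\alpha$-th summand is $(N_i/J)\theta_{i\alpha}(x)+O(1+|x|)$. For large $N$, all exponents lie in $\lceil N_i/J\rceil\Delta_i$. By (\ref{dom}), only the $\alpha$-th summand contributes to the initial forms at the points of $U_\alpha$.

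Regard these equations as a system on $W\times\CC^k$. By Lemma \ref{lspec}, there is a non-zero $F\in E\otimes K$ that vanishes at all its proper solutions and also, for each atom $x$ of $\nu_0$, at $\lfloor\delta^\ell\nu_0(\{x\})\rfloor$ points of degree $x$ with algebraically independent leading coefficients. Let $\psi\in\mathcal C$ be a limit of the functions $\delta^{-1}(\trop F-\trop F(0))$. For $x$ in an open chamber, the Newton polytopes of $\ini_xF$, divided by $\delta$, are bounded, and all their limits lie in $\partial\psi(x)$. At an atom of $\nu_0$, the form $\ini_xF$ has at least $\delta^\ell\nu_0(\{x\})$ monomials. This gives (a).

To prove (b$_\alpha$), assume that $h$ is an atom of $\nu_\alpha$. In the coordinates $(\zeta,w)$, the initial form of the $i$-th equation at $(x,z)$ is a monomial times
$$\prod_{\xi\in\Xi_i}\bigl(c_i(\zeta,w)^{\bar v_i}-\xi\bigr),\qquad\mbox{where }\ \frac{|\Xi_i|}{N_i}\to\frac{J_i}{J}\,\nu_{i\alpha}(\{h_i\}).$$
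Here $c_i\neq0$ are constants, and $\bar v_i$ is the image of $v_{i\alpha}$ under $\lambda^*\oplus\mathrm{id}$. The vectors $\bar v_i$ are independent, because the $\lambda^*u_l$ are. So every solution of the initial system in the torus is non-singular. By Hensel's lemma, it lifts to a proper solution of degree $(x,z)$. The vectors $p(u'_l)$ form a basis of $\Z^k$, so $w$ can be eliminated. We conclude that $\ini_xF$ vanishes on all the sets
$$\Bigl\{\zeta\ \Big|\ \zeta^{\lambda^*u_l}=\prod_i(\xi_i/c_i)^{m_{li}},\ l=1,\ldots,c\Bigr\},\qquad\xi_i\in\Xi_i.$$
Group the monomials of $\ini_xF$ by their classes modulo the lattice generated by the $\lambda^*u_l$. By linear independence of characters, each group vanishes on these sets. Up to a monomial factor, a non-zero group is a Laurent polynomial in the $c$ variables $\zeta^{\lambda^*u_l}$. Rescaling these variables and applying Lemma \ref{lgrid}, we get (b$_\alpha$).

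2) \textit{Smoothing the patches one at a time.} Number the patches, and let $T_j$ be the sum of the first $j$ terms of the form of the system. We claim that, for every choice of $\nu_0$ and of $\nu_\alpha$ with $\alpha>j$, there is a $\kappa\lambda^*T_j$-subsolution in $\mathcal C$ satisfying (a) and all (b$_\alpha$) with $\alpha>j$. For $j=0$, this is Step 1.

To pass from $j-1$ to $j$, let the measures $\nu_{ij}$ of the $j$-th patch converge weakly to the original uniform measures, keeping the others fixed. The corresponding functions $\psi_s$ have a limit $\psi\in\mathcal C$, which keeps the remaining kinks and is a $\kappa\lambda^*T_{j-1}$-subsolution. Let $x_0$ be a point of an open chamber at which $\psi$ has a second order expansion and the $j$-th term of $\lambda^*T_j$ is non-zero. Fiber volumes of open sets are lower semicontinuous. So, near $x_0$, the functions $\psi_s$ are subsolutions for the constant element $(1-\eps)\kappa\lambda^*T_{j-1}(x_0)$.

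The basis $(u,u')$ of the $j$-th patch gives unimodular coordinates on the space of $h$. On every fiber $\{\lambda x\}\times\R^k$, the values of $u'$ are volume-preserving coordinates. In these coordinates, choose a convex body $D$ inside the fiber of $U_j$ over $\lambda x_0$, carrying at least a fraction $1-\eps$ of its volume. It stays inside the fiber over $\lambda x$ for all $x$ near $x_0$.

Restrict $\kappa\nu_j$ to $\{u'\in D\}$, and push it forward by $u$. By (b$_j$) and the injectivity assumption, the resulting measures are kinks of $\psi_s$ near $x_0$. Near $u(\lambda x_0)$, they converge to $\kappa a_{1j}\cdots a_{rj}\vol D$ times the Lebesgue measure. Theorem \ref{homog} gives $D^2\psi(x_0)\in\bG((1-\eps)\kappa\lambda^*T_j(x_0))$. Letting $\eps\to0$ proves the claim.

3) \textit{The last two limits.} After the last patch, let $\nu_0$ converge weakly to $\mu\,dx$, and apply Theorem \ref{homog} in the same way. We get a $(\kappa\lambda^*T'+\mu)$-subsolution in $\mathcal C$, where $T'$ is the form of the patch system. Finally, apply Theorem \ref{patch} to the spans of the images of the chambers under $\lambda$, and use Lemma \ref{lsub}.1. $\Box$

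\section{Proof of the main theorem.}\label{sproof}

We first show that equations give admissible bodies. Then we compute the number of equations supported by an admissible body.

\noindent\textbf{Equations give admissible bodies.}

\begin{lemma}\label{lnec}
Let $b\geqslant0$. If $H_N(P)>b\delta^m$ for infinitely many $N$, then $P$ contains an admissible body $Q$ with $\chi(Q)\geqslant b$.
\end{lemma}

\textsc{Proof.} Let $\mu$ be the multiple of $e^{-|x|}$ with the integral $b$. Theorem \ref{key} in Case I, with $J=J_i=1$, gives a $(T+\mu)$-subsolution $\psi$ with subgradients in $P$. Let $\psi_\eps$ be its mollification of radius $\eps$. By Lemmas \ref{lT}.1, \ref{lgamma}.2 and \ref{lsub}.2, we have $D^2\psi_\eps\in\bG(e^{-C\eps}(T+\mu))$ everywhere, where $C$ does not depend on $\eps$.

For $s\geqslant1$, we have $s\bG(S)\subset\bG(sS)$: apply Lemma \ref{lgamma}.4 to the homothety with the ratio $\sqrt s$, and then use Lemma \ref{lgamma}.2. Hence the Hessian of
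$$\varphi=e^{C\eps}\psi_\eps+\eps\sqrt{1+|x|^2}$$
lies in $\Gamma(T+\mu)$. So $\varphi$ is a potential of a strictly admissible body $Q_\eps$, and $\langle e^{D^2\varphi-T}\rangle>\mu$. By Lemma \ref{lT}.2, $\chi(Q_\eps)\geqslant b$. The body $Q_\eps$ lies in the $\eps$-neighborhood of $e^{C\eps}P$, and we take $Q$ to be a limit of these bodies as $\eps\to0$. $\Box$

\noindent\textbf{Upper bounds on the test varieties.} Put
$$\chi_1(Q,\kappa)=\sum_{0\leqslant j\leqslant d/c}\frac{(-\kappa)^jV_{j+1}(Q)}{j!\,(d-jc)!},\quad\mbox{so that}\quad\int_0^1\chi_1(Q,\kappa)\,d\kappa=\vol Q-\chi(Q).$$

\begin{lemma}\label{lcomp}
In the notation of Theorem \ref{key}, suppose that a body $Q\supset P$ has a potential $\varphi$ with $D^2\varphi\in\bG(\kappa T)$ everywhere.
\newline 1) In Case I with $\kappa=1$, we have $\limsup\delta^{-m}\dim E'\leqslant\chi(Q)$.
\newline 2) In Case II, we have $\limsup\delta^{-d}\dim E'\leqslant\chi_1(Q,\kappa)$.
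\end{lemma}

\textsc{Proof.} Let $\tilde\varphi(x)=\varphi(\lambda x)+\eps\sqrt{1+|x|^2}$. This is a smooth function on $\R^m$ in Case I, and on $\R^n$ in Case II. By Lemma \ref{lgamma}, the function $\mu_0=\langle e^{D^2\tilde\varphi-\kappa\lambda^*T}\rangle$ is positive on the chambers. Choose a continuous $\mu>\mu_0$ with $\int\mu\leqslant\int\mu_0+\eps$. We claim that $\dim E'\leqslant\delta^\ell\int\mu$ for large $N$.

Otherwise, take $\psi$ from Theorem \ref{key}. In Case II, let $f$ be the support function of a small polytope whose normal fan is the fan of $\mathcal X$. In Case I, let $f=0$. Since $\tilde\varphi(x)\geqslant Q(\lambda x)+\eps|x|/2-\mathrm{const}$, the upper semicontinuous function $\psi+f-\tilde\varphi$ tends to $-\infty$ at infinity. So it attains its maximum at some $x\in\Sigma$.

If $x$ lies in an open chamber, then $f$ is linear near $x$, and
$$\langle e^{D^2\tilde\varphi-\kappa\lambda^*T-\mu}\rangle=\mu_0-\mu<0.$$
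This contradicts Lemma \ref{lsub}.3. Otherwise, $x$ lies in the relative interior of a cone $C_Z$ with $\dim Z>0$. For small $s$, the left hand side of (\ref{mean}) is non-negative for $\psi$, is a positive multiple of $s$ for $f$, and is $O(s^2)$ for $\tilde\varphi$. So it is positive for $\psi+f-\tilde\varphi$, which is impossible at a maximum. The claim follows.

It remains to find the limit of $\int\mu_0$ as $\eps\to0$. In Case I, it is $\chi(Q)$ by Lemma \ref{lT}.2. In Case II, let $\Psi$ be a potential of a body $D\subset\R^n\times\R^{jk}$, and let $\Delta=\sum s_i\Delta_i$ with $s_i\geqslant0$. Split the total Monge--Amp\`ere mass of $\Psi+\Delta(\cdot)$ over the cones $C$ of the fan:
$$\vol(D+\Delta)=\sum_C\vol_{n-\dim C}(\Delta^C)\int_{C\times\R^{jk}}\det D^2\bigl(\Psi|_{C\times\R^{jk}}\bigr).$$
Here $\Delta^C$ is the face dual to $C$, and lattice coordinates are used. Only the cones of dimension $d$ contribute to the coefficient of $s_1\cdots s_r$. For such a cone, the coefficient of $s_1\cdots s_r$ in $\vol_r(\Delta^C)$ equals the number of chambers over $C$, by the Kouchnirenko--Bernstein formula \cite{B}. Thus
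$$\int_{\Sigma\times\R^{jk}}\langle(D^2\Psi)^{d+jk}\rangle=(n+jk)!\MV(\Delta_1,\ldots,\Delta_r,D,\ldots,D).$$
Polarize this identity, and substitute $j$ copies of the collection $\theta_1,\ldots,\theta_r$, one for each new factor $\R^k$, and $d-jc$ copies of $\tilde\varphi$. By (\ref{push}), the operation $\pi_*$ commutes with $\lambda^*$. So Fubini's theorem shows that $\int_\Sigma\langle(\lambda^*T)^j(D^2\tilde\varphi)^{d-jc}\rangle$ equals the mixed volume $V_{j+1}$, in which $Q$ is replaced by its $\eps$-neighborhood in $\R^n$. Hence $\int\mu_0\to\chi_1(Q,\kappa)$. $\Box$

\noindent\textbf{Admissible bodies give equations.} We break $X$ into many parts and impose vanishing on them one after another. Lemma \ref{lcomp}.2 bounds the number of new conditions at each step.

\begin{lemma}\label{lsuf}
If $Q$ is strictly admissible, then $\liminf\delta^{-m}H_N(Q)\geqslant\chi(Q)$.
\end{lemma}

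\textsc{Proof.} If $d=0$, then $X$ consists of $\delta^mV_1(Q)$ points, and the statement is obvious. Let $d\geqslant1$, choose a rational polytope $P\subset Q$, and use the notation of Case II. Fix $J$, and put $N'_i=\lceil N_i/J\rceil$.

We use limits of linear series in the following form. Let $\overline X_s\subset\mathcal X$ be a family of complete intersections given by sections $f_i^0+sf_i^1$, where $\overline X_0$ is reduced of dimension $d$. The family is flat near $s=0$. Given a space of sections of $\mathcal L$ on the generic fiber, those of its elements that extend over $s=0$ form a saturated free module over $\C[s]_{(s)}$. Their restrictions to $\overline X_0$ thus form a space of the same dimension, which we call the limit. Below, each $f_i^0$ is a product of generic polynomials. Then $\overline X_0$ is a generically reduced complete intersection, hence reduced, and all its components meet the torus.

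1) Let $R$ be the span of the monomials from $\delta P$, restricted to a generic complete intersection with the Newton polytopes $JN_i'\Delta_i$. These polytopes contain integer shifts of $N_i\Delta_i$, so Lemma \ref{lspec} gives
$$H_N(Q)\geqslant\#(\delta P\cap\Z^m)-\dim R.$$
Degenerate the $i$-th equation to a product $f_{i1}\cdots f_{iJ}$ of generic polynomials with the Newton polytope $N_i'\Delta_i$. In the torus, the special fiber $X_0$ is the union of the varieties
$$X_{\mathbf j}=\{f_{1j_1}=\ldots=f_{rj_r}=0\},\qquad\mathbf j\in\{1,\ldots,J\}^r.$$

Every function in the limit $R_0$ of $R$ takes equal values at any two points of $X_0$ with the same projection. Indeed, pairs of distinct points of $\CC^n$ with the same projection form a smooth variety of dimension $n+k$. The pairs that lie on $X_s$ are given by $2r$ equations. For large $N$, two distinct points impose independent conditions on each $f_{ij}$, so the set of such pairs on $X_0$ is empty or has dimension $n+k-2r$. Every such pair is therefore a limit of pairs on $X_s$ with $s\neq0$, at which the elements of $R$ take equal values.

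2) Order the varieties $X_{\mathbf j}$ so that $j_1$ is non-decreasing, and filter $R_0$ by vanishing on them in this order. Consider the step corresponding to $\mathbf j$. The earlier varieties cover
$$X'=\Bigl\{\prod_{l<j_1}f_{1l}=0,\quad\prod_{l\ne j_i}f_{il}=0\ \mbox{ for }i\geqslant2\Bigr\}.$$
This variety has the form considered in Theorem \ref{key}, with
$$\kappa=\kappa_{\mathbf j}=(j_1-1)(J-1)^{r-1}/J^r.$$
By Step 1, the corresponding quotient of the filtration embeds in the space $R_{\mathbf j}\subset H^0(\overline X_{\mathbf j},\mathcal L)$ of sections that vanish on the preimage of $\pi(X')$.

3) The equations of $X_{\mathbf j}$ are independent of those of $X'$. Keep $X'$ fixed, and degenerate each $f_{ij_i}$ to a product of $N_i'$ generic polynomials with the Newton polytope $\Delta_i$. Then $X_{\mathbf j}$ breaks into $N'_1\cdots N'_r$ generic varieties of the type $W$. The fiber product of each of them with $X'$ over $\CC^m$ is cut out in $X'\times\CC^k$ by $r$ generic equations, so it is empty or has codimension $r$. As in Step 1, all its points are limits from nearby fibers. So the limit of $R_{\mathbf j}$ vanishes on the preimage of $\pi(X')$, and
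$$\dim R_{\mathbf j}\leqslant N'_1\cdots N'_r\dim E'.$$

Since $N_1'\cdots N'_r=(1+o(1))\delta^c/J^r$, Lemma \ref{lcomp}.2 yields
\begin{equation}\label{riem}
\liminf\frac{H_N(Q)}{\delta^m}\geqslant\vol P-\frac1{J^r}\sum_{\mathbf j}\chi_1(Q,\kappa_{\mathbf j}).
\end{equation}
As $J\to\infty$, the subtracted term tends to $\int_0^1\chi_1(Q,\kappa)\,d\kappa=\vol Q-\chi(Q)$. It remains to let $P$ exhaust $Q$. $\Box$

\noindent\textbf{Proof of Theorem \ref{main}.} By Lemmas \ref{lcomp}.1 and \ref{lsuf}, we have $\delta^{-m}H_N(Q)\to\chi(Q)$ for every strictly admissible $Q$. The difference $|H_N(Q)-H_N(Q')|$ does not exceed the number of lattice points in the symmetric difference of $\delta Q$ and $\delta Q'$. Since $\chi$ is continuous, the same limit holds for all admissible $Q$. As $H_N$ is monotone, this gives the lower bound in Part 1. Lemma \ref{lnec} gives the upper bound, and the maximum is attained by Blaschke's theorem.

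The first statement of Part 2 is Lemma \ref{lnec} with $b=0$. If the interior of $P$ contains an admissible body, then $P$ contains a strictly admissible one. Its corrected volume is positive by Lemma \ref{lT}.2, which proves the second statement. Part 3 is Lemma \ref{lspec}, because proper solutions are dense in the components of codimension $r$. $\Box$

\section{Explicit answers.}\label{sexpl}

\noindent\textbf{Large codimension: proof of Corollary \ref{chigh}.} If $c>m/2$, then $\chi(Q)=\vol Q-V_1(Q)/d!$. So the upper bound follows from Theorem \ref{main}.1. For the lower bound, it suffices to consider bodies $Q$ with non-empty interior. If $d=0$, the bound is obvious. Otherwise, apply (\ref{riem}) with $J=1$. Then $\kappa_{\mathbf j}=0$, so Lemma \ref{lcomp}.2 applies to any potential of $Q$, for instance to its mollified support function, and admissibility is not needed. We get $\liminf\delta^{-m}H_N(Q)\geqslant\chi(Q)$.

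If $H_N(P)>0$ for infinitely many $N$, then $P$ contains an admissible body. Every neighborhood of $P$ then contains a strictly admissible body, whose corrected volume is positive. This proves the last statement. $\Box$

\noindent\textbf{Dense polynomials: proof of Corollary \ref{cdense}.} Let every $\Delta_i$ be the standard simplex, and let $\Delta$ be the standard simplex in $\R^m$. Put $\varphi(x)=\log(1+\sum e^{x_l})$ and $g(z)=\log(1+\sum e^{z_l})$. Then $\theta_i=\varphi+g(z_1-\varphi,\ldots,z_k-\varphi)$, so
$$D^2\theta_i=\Bigl(1-\sum_l\partial_lg\Bigr)D^2\varphi+\sum_{l,l'}\partial_l\partial_{l'}g\cdot(dz_l-d\varphi)\otimes(dz_{l'}-d\varphi).$$
Using (\ref{push}) and the substitution $b=\nabla g$, which maps $\R^k$ onto the open standard simplex, we get
$$T=\binom rk\,k!\,(D^2\varphi)^c\int\Bigl(1-\sum_lb_l\Bigr)^cdb=(D^2\varphi)^c.$$
Therefore $\langle e^{sD^2\varphi-T}\rangle=\Pi(s)\langle(D^2\varphi)^m\rangle$ and $\chi(s\Delta)=\Pi(s)$.

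By Lemma \ref{lgamma}.1, $sD^2\varphi\in\Gamma(T)$ as long as $s>0$ and $\Pi$ is positive on $[s,\infty)$. This fails for small $s$, because
$$\langle e^{sD^2\varphi-T}(D^2\varphi)^d\rangle=(s^c/c!-1)\langle(D^2\varphi)^m\rangle.$$
So $\Pi$ has a positive root, and $s\Delta$ is admissible for $s\geqslant s_{m,c}$. Theorem \ref{main}.1 now gives the dimension of the space of equations, and it is positive for $s>s_{m,c}$.

Finally, suppose that an equation of degree at most $s\delta$ with $s<s_{m,c}$ exists for infinitely many $N$. Its multiples give $\limsup\delta^{-m}H_N(s_{m,c}\Delta)\geqslant(s_{m,c}-s)^m/m!$, which contradicts $\Pi(s_{m,c})=0$. $\Box$

\end{document}
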